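\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\perr}{p_{\mathrm{err}}}
\newcommand{\phiF}{\phi_{\mathrm{F}}}
\newcommand{\phiLS}{\phi_{\mathrm{LS}}}
\newcommand{\myparagraph}[1]{\paragraph{#1:}}

\title{\bf The sharp information-theoretic threshold for sparsity recovery from noisy Gaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many noisy Gaussian measurements are needed to identify the support of a vector $\beta^*\in\R^p$ whose $s$ non-zero entries are unknown, and at least $M$ times the noise level in magnitude. Earlier work gives this number up to constant factors, and gives the constant in special regimes. We show that it is asymptotic to
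\[
n^* \;=\; s+\max\left\{\frac{2s\log(p/s)}{\log(1+sM^2)},\;
\frac{2\big(\sqrt{\log s}+\sqrt{\log p}\,\big)^2}{\log(1+M^2)}\right\}
\]
for every scaling of $M$, and every scaling of $s$ with $s/p$ bounded away from one. With $(1+\epsilon)n^*$ measurements, recovery is achieved by exhaustive least squares, and also by a decoder that knows neither $s$, nor $M$, nor the noise variance. With $(1-\epsilon)n^*$ measurements, the worst-case error probability of every decoder tends to one. For sublinear sparsity, the same sharp transition holds for the excess $n-s$, even when this excess is much smaller than $s$.
\end{abstract}

\section{Introduction}

Consider a vector $\beta^*\in\R^p$ with only $s$ non-zero entries, observed through $n$ noisy linear measurements. The task of sparsity recovery is to name the positions of these entries without error. It is the variable selection problem of regression, the support recovery problem of compressed sensing, and the user identification problem of multiple-access communication.

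The information-theoretic limits of this task are the benchmark against which any algorithm must be judged. Wainwright~\cite{Wai} studied them for Gaussian measurements, with $n$, $p$, $s$ and the minimum non-zero magnitude $M$ all allowed to vary together. He showed that for some constants $C,C'>0$, recovery is possible if
\begin{equation}\label{EqnOld}
n> C\max\big\{s\log(p/s),\; M^{-2}\log(p-s)\big\}
\end{equation}
and $(n-s)M^2\to\infty$, and impossible if $n<C'M^{-2}\log(p/s)$. Later work brought the two sides within constant factors of each other. In this paper we locate the transition itself, at the same level of generality. The answer involves three quantities: the number of unknown coefficients, the entropy of the support, and the difficulty of excluding all supports that are wrong in a single position.

Section~\ref{SecPast} sets up the problem and reviews the literature, and Section~\ref{SecMain} states the results and works out some of their consequences. The proofs occupy Section~\ref{SecAnalysis}, with two calculations and some standard bounds placed in the appendices. Section~\ref{SecConc} lists what remains open.

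\subsection{Problem formulation and past work}\label{SecPast}

Write $S=\{i:\beta^*_i\ne0\}$ for the support. Let $\Cl=\Cl(p,s,M)$ be the set of $\beta^*\in\R^p$ with $|S|=s$ and $|\beta_i^*|\ge M$ for all $i\in S$. Let $\Cl_{\le}$ be defined in the same way with $|S|\le s$. The signs are arbitrary, and the magnitudes have no upper bound.

\myparagraph{Observation model} The data are $(X,Y)$, where
\begin{equation}\label{EqnModel}
Y=X\beta^*+W .
\end{equation}
The entries of $X\in\R^{n\times p}$ and $W\in\R^n$ are independent $N(0,1)$ variables. Noise of variance $\sigma^2$ is covered by replacing $M$ with $M/\sigma$. Limits are taken as $p\to\infty$, with $n\ge1$, $1\le s<p$ and $M>0$ arbitrary functions of $p$. Logarithms are natural.

\myparagraph{Error metric} A decoder $\phi$ maps $(X,Y)$ to a subset of $\{1,\dots,p\}$. Its error over a class is
\[
\perr(\phi;\Cl)=\sup_{\beta^*\in\Cl}\Prob[\phi(X,Y)\ne S],
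\]
where the probability is over $X$ and $W$. Both past results and ours are conveniently expressed through
\begin{equation}\label{EqnAB}
A=\frac{2s\log(p/s)}{\log(1+sM^2)},\qquad
A_+=\frac{2s\log(4p/s)}{\log(1+sM^2)},\qquad
B=\frac{2\big(\sqrt{\log s}+\sqrt{\log p}\,\big)^2}{\log(1+M^2)} .
\end{equation}

\myparagraph{Past work} The closest results for general scalings are the following. Wang, Wainwright and Ramchandran~\cite{WWR} proved necessary conditions which, to first order for $s=o(p)$, require $n$ to exceed each of $s$, $A$ and $2\log(p-s)/\log(1+M^2)$. Fletcher, Rangan and Goyal~\cite{FRG} showed that exhaustive least squares needs about $s+2M^{-2}\log(p-s)$ measurements. Rahnama Rad~\cite{Rad} proved, under a side condition, that least squares succeeds once $n-s$ exceeds a large constant multiple of $\max\{A,B\}$. Ndaoud and Tsybakov~\cite{NT} attained the order~\eqref{EqnOld} adaptively and in polynomial time. They posed the exact transition for $M=\Omega(1)$ as an open question. Gao and Aragam~\cite{GA} give order-optimal results for correlated designs and unknown sparsity.

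Exact constants are known under further restrictions. The quantity $A$ is the threshold when $s$ and $M$ are fixed, by work of Jin, Kim and Rao~\cite{JKR}. Scarlett and Cevher~\cite{SC} obtained sharp thresholds and strong converses for several more scalings, when the non-zero values have a known discrete distribution. For signals with known equal entries, $A$ also governs approximate recovery~\cite{GZ,RXZ} and user identification~\cite{CCG} in suitable regimes. The numerator of $B$ is familiar from exact selection in the Gaussian sequence model~\cite{BNST}, and from regression with $n$ much larger than $s\log(p/s)$; see~\cite{GJWY,JJ,Nda}. Roy, Tewari and Zhu~\cite{RTZ} showed that least squares attains the sharp constant over $\Cl$ when $s=O(\log p)$ and $n$ is a power of $p$. To our knowledge, the threshold over $\Cl$ was not known for general scalings. The missing cases include $s=p^\tau$ with $M^2=\Theta(1/s)$ or $M=\Theta(1)$, and $s=\Theta(p)$ with $n=\Theta(p)$.

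\subsection{Our contributions}\label{SecMain}

Let $\phiLS$ be the decoder analyzed in~\cite{Wai}, which returns the set of size $s$ with the smallest residual sum of squares. In Section~\ref{SecSuff} we also define a decoder $\phiF$, based on a tournament of $F$-tests. It does not depend on $s$ or $M$. It is unchanged when $Y$ is rescaled, so it does not use the noise level either.

\begin{theorem}[Sufficient conditions]\label{ThmSuff}
Fix $\epsilon>0$. If
\begin{equation}\label{EqnSuff}
n-s\;\ge\;(1+\epsilon)\max\{A_+,B\},
\end{equation}
then $\perr(\phiLS;\Cl)\to0$ and $\perr(\phiF;\Cl_\le)\to0$.
\end{theorem}

\noindent The proof, in Section~\ref{SecSuff}, groups the wrong supports by their intersection with $S$. Each group is then controlled by one moment inequality for a ratio of residuals, valid at every signal strength.

\begin{theorem}[Necessary conditions]\label{ThmNec}
Fix $\epsilon\in(0,1)$ and suppose that $s\le p/2$. If
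\begin{equation}\label{EqnNec}
n-s\;\le\;(1-\epsilon)\max\{A,B\},
\end{equation}
then there are prior distributions on $\Cl$ under which the error probability of the best decoder tends to one. In particular, $\inf_\phi\perr(\phi;\Cl)\to1$.
\end{theorem}

\noindent The proof, in Section~\ref{SecNec}, uses continuous priors on the coefficients. These show that the $s$ measurements spent on the coefficients must be \emph{added} to those spent on the support. The two theorems combine as follows.

\begin{corollary}[Sharp threshold]\label{CorMain}
Suppose that $\limsup s/p<1$, fix $\epsilon\in(0,1)$, and set $n^*=s+\max\{A,B\}$.
\begin{itemize}
\item[(a)] If $n\ge(1+\epsilon)n^*$, then $\perr(\phiLS;\Cl)\to0$ and $\perr(\phiF;\Cl_\le)\to0$.
\item[(b)] If $n\le(1-\epsilon)n^*$, then $\inf_\phi\perr(\phi;\Cl)\to1$.
\end{itemize}
\end{corollary}

\noindent Thus $\Cl$ and $\Cl_\le$ have the same threshold, and ignorance of the parameters costs nothing to first order. Since $\Cl_\le$ is the class used in~\cite{NT}, the corollary answers the question raised there for the probability of error, including the constant. We now specialize to the two usual regimes.

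\myparagraph{Regime of sublinear sparsity} If $s=o(p)$, then $A_+\sim A$, so the theorems show that $\max\{A,B\}$ is a sharp threshold for the excess $n-s$. This remains true up to the noiseless limit: $s$ measurements never suffice, while $s+1$ do once $M$ is large enough.

Take $s\sim p^\tau$ with $\tau\in(0,1)$. At the scaling $sM^2\to\gamma\in(0,\infty)$, identified as critical in~\cite{Wai}, we get
\[
n^*\sim 2s\log p\;\max\left\{\frac{1-\tau}{\log(1+\gamma)},\;\frac{(1+\sqrt\tau)^2}{\gamma}\right\}.
\]
The necessary conditions of~\cite{WWR,FRG} have $1$ in place of $(1+\sqrt\tau)^2$, a loss of up to a factor of four. If instead $M$ is constant, then
\[
n^*\sim(2/\tau-1)\,s .
\]
For $\tau=2/3$ this equals $2s$, twice the lower bound $\max\{s,A\}$. In particular, $A$ alone is not the threshold when the coefficients are unknown.

\myparagraph{Regime of linear sparsity} If $s/p\to\alpha\in(0,1)$, then $A=o(s+B)$ by~\eqref{EqnDich} below, and so
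\[
n^*\sim s+\frac{8\log p}{M^2}.
\]
When $n/p$ tends to a finite limit larger than $\alpha$, recovery therefore passes from impossible to possible at $M^2=8\log p/(n-s)$. The order $(\log p)/p$ of this critical value was known~\cite{WWR}. The corollary supplies the constant, and shows that only $n-s$ of the measurements count, whatever the decoder.

\section{Analysis}\label{SecAnalysis}

After fixing notation, we prove the two theorems and then the corollary.

\subsection{Notation and set-up}

For $U\subseteq\{1,\dots,p\}$, let $X_U$ be the submatrix with columns $X_i$, $i\in U$. Let $\Pi_U$ be the orthogonal projection onto its range, and set $\Pi_U^\perp=I-\Pi_U$. The residual sum of squares is
\[
f(U)=\|\Pi_U^\perp Y\|^2 .
\]
Almost surely, $X_U$ has full rank and $f(U)>0$ whenever $|U|<n$. We write $F_{m,k}$ for the distribution function of the $\mathrm{Beta}(m/2,k/2)$ law, and put
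\[
d=n-s,\qquad L=\log(1+sM^2).
\]

We take $p\ge3$ throughout. To prove a limit, it is enough to prove it along some subsequence of any given subsequence. We may therefore assume that $s/p$ converges in $[0,1]$ and that $sM^2$ converges in $[0,\infty]$. If $\lim s/p>0$, then $A_+=O(s/L)$, while $B\ge 2M^{-2}\log p$. Hence
\begin{equation}\label{EqnDich}
\lim s/p>0\quad\Longrightarrow\quad
A_+=\begin{cases} o(B)&\text{if $sM^2$ is bounded,}\\ o(s)&\text{if $sM^2\to\infty$.}\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{ThmSuff}}\label{SecSuff}

\myparagraph{Decoding by pairwise comparison} Call $U$ a candidate if $|U|<n$. Condition~\eqref{EqnSuff} forces $d\ge1$, so $S$ is a candidate. For a candidate $U$ and a subset $T\subsetneq U$ with $|U\setminus T|=k$, define
\begin{equation}\label{EqnQ}
q(U\mid T)=w_k\,F_{n-|U|,k}\!\left(\frac{f(U)}{f(T)}\right),
\qquad w_k=k(k+1)\binom pk\log p ,
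\end{equation}
and set $q(T\mid T)=1$. This is the $p$-value of the $F$-test of $T$ against $U$, multiplied by a Bonferroni weight. We say that $U$ \emph{beats} $V$ if
\[
q(U\mid U\cap V)<q(V\mid U\cap V).
\]
At most one candidate beats all the others. The decoder $\phiF$ returns this candidate if it exists, and the empty set otherwise. Weighted families of $F$-tests are used for hypothesis testing in~\cite{BHL,Ver}, and a tournament between supports, with a different score, appears in~\cite{GTA}.

If $|U|=|V|$, then $U$ beats $V$ exactly when $f(U)<f(V)$. Both claims of the theorem therefore follow once we show that the event
\[
\mathcal E=\{\text{$S$ fails to beat some other candidate}\}
\]
has vanishing probability, uniformly over $\beta^*\in\Cl_\le$.

\myparagraph{Analysis of error probability} A plain union bound over the candidates loses a constant factor. We instead treat together all candidates that have the same intersection with $S$, and truncate their total contribution at one. This is Gallager's device from channel coding~\cite{Gal}, applied to sparse problems in~\cite{AAS,CCG}. The Beta law below plays a similar role in the analysis of projection decoders in~\cite{KP}.

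\begin{lemma}\label{LemUnion}
We have
\[
\Prob[\mathcal E]\le\frac1{\log p}+\sum_{T\subsetneq S}\E\min\{1,q(S\mid T)\}.
\]
\end{lemma}

\begin{proof}
Condition on $(X_S,W)$, which determines $Y$ and every $q(S\mid T)$. Fix $T\subseteq S$. Consider a candidate $U=T\cup V$ with $V\subseteq S^c$ and $|V|=l\ge1$. The columns of $\Pi_T^\perp X_V$ span a uniformly random $l$-dimensional subspace of the range of $\Pi_T^\perp$, which has dimension $n-|T|$. Hence $f(U)/f(T)$ has distribution function $F_{n-|U|,l}$, and $q(U\mid T)/w_l$ is uniform on $[0,1]$. For any $x\ge0$, the conditional probability that some such $U$ has $q(U\mid T)\le x$ is thus at most
\[
\sum_{l=1}^{p}\binom pl\frac{x}{w_l}\le\frac{x}{\log p}.
\]
Apply this with $x=q(S\mid T)$. For $T=S$ we have $x=1$, which gives the first term of the claim. For $T\subsetneq S$, the only other candidate meeting $S$ in $T$ is $T$ itself, and $S$ beats it if $x<1$. So the conditional probability that $S$ fails to beat some $U$ with $U\cap S=T$ is at most $\min\{1,x\}$. Sum over $T$ and take expectations.
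\end{proof}

The main estimate is the following inequality, proved in Appendix~\ref{AppMoment}. It has no prefactor, so it can be used for any number of residual degrees of freedom.

\begin{lemma}\label{LemMoment}
Let $T\subsetneq S$, $k=|S\setminus T|$ and $m=n-|S|\ge1$. For every $r>0$,
\[
\E\left[\left(\frac{f(S)}{f(T)}\right)^{rm/2}\right]
\le\exp\left\{-\frac r{1+r}\,\frac m2\log(1+kM^2)\right\}.
\]
\end{lemma}

Let $e_k$ be the supremum of $\E\min\{1,q(S\mid T)\}$ over all $\beta^*\in\Cl_\le$ and all $T\subset S$ with $|S\setminus T|=k$. By Lemma~\ref{LemUnion}, it suffices to show that
\begin{equation}\label{EqnGoal}
\sum_{k=1}^s\binom sk e_k\to0 .
\end{equation}

\begin{lemma}\label{LemTwo}
For all $\theta\in(0,1)$, $\rho\in(0,1]$ and $t>0$,
\begin{align}
e_k&\le\big[w_k(1-\theta)^{-k}\big]^\rho
\exp\left\{-\frac{\theta\rho}{1+\rho}\,\frac d2\log(1+kM^2)\right\},\label{EqnGal}\\
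e_k&\le w_k\left[\big(2e^{-t/2}\big)^{d/2}+\Big(\frac{et}{1+kM^2}\Big)^{d/2}\right].\label{EqnCrude}
\end{align}
\end{lemma}

\begin{proof}
Fix $\beta^*$ and $T$, and let $m=n-|S|\ge d$. By the inequality $\min\{1,x\}\le x^\rho$ and the Beta tail bound~\eqref{EqnBeta},
\[
\min\{1,q(S\mid T)\}\le\big[w_k(1-\theta)^{-k}\big]^\rho\,\big(f(S)/f(T)\big)^{\theta\rho m/2}.
\]
Lemma~\ref{LemMoment} with $r=\theta\rho$ now gives~\eqref{EqnGal}, since $1+\theta\rho\le1+\rho$ and $m\ge d$.

For~\eqref{EqnCrude}, let $Z\sim\mathrm{Beta}(m/2,k/2)$ be independent of the data, and put $b^2=\|\beta^*_{S\setminus T}\|^2\ge kM^2$. Since $f(T)\sim(1+b^2)\chi^2_{m+k}$, we have $Zf(T)\sim(1+b^2)\chi^2_m$. Also $f(S)\sim\chi^2_m$. Therefore
\[
\frac{\E\,q(S\mid T)}{w_k}=\Prob[Zf(T)\le f(S)]
\le\Prob[\chi^2_m\ge tm]+\Prob\Big[\chi^2_m\le\frac{tm}{1+kM^2}\Big].
\]
The tail bounds~\eqref{EqnChi} give~\eqref{EqnCrude} with $m$ in place of $d$. If both bases are at most one, we may lower $m$ to $d$. Otherwise~\eqref{EqnCrude} holds trivially, because $e_k\le1\le w_k$.
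\end{proof}

\myparagraph{Optimized bound} We next choose $\rho$ separately for each $k$. Define $\eta>0$ by $(1+\eta)^4=1+\epsilon$. Set $\theta=1/(1+\eta)$ and $c=2\sqrt{2-\log(1-\theta)}$, and let
\begin{equation}\label{EqnG}
g(k)=\frac{2\,h(k)^2}{\log(1+kM^2)},\qquad
h(k)=\sqrt k\,\Big(\sqrt{\log(s/k)}+\sqrt{\log(p/k)}+c\Big).
\end{equation}
Call $k\in\{1,\dots,s\}$ \emph{good} if $g(k)\le(1+\eta)^2\max\{A_+,B\}$.

\begin{lemma}\label{LemGood}
Under~\eqref{EqnSuff} and for large $p$, the good values of $k$ contribute at most $1/\log p$ to the sum in~\eqref{EqnGoal}.
\end{lemma}

\begin{proof}
Put
\[
a_k=\log\Big[k(k+1)\binom sk\log p\Big],\qquad b_k=\log\big[w_k(1-\theta)^{-k}\big],
\]
so that $0<a_k\le b_k$. From $k(k+1)\le e^k$ and the binomial bound~\eqref{EqnBin},
\[
\sqrt{a_k}+\sqrt{b_k}\le h(k)+2\sqrt{\log\log p}.
\]
Moreover, $h(k)^2\ge k\log(ep/k)\ge\log p$. Hence, for large $p$ and all $k$, we have $(\sqrt{a_k}+\sqrt{b_k})^2\le(1+\eta)h(k)^2$.

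If $k$ is good, then $d\ge(1+\eta)^2g(k)$ by~\eqref{EqnSuff}, and so
\[
\theta\,\frac d2\log(1+kM^2)\ge(1+\eta)h(k)^2\ge\big(\sqrt{a_k}+\sqrt{b_k}\big)^2 .
\]
Taking $\rho=\sqrt{a_k/b_k}$ in~\eqref{EqnGal} yields
\[
\log e_k\le\sqrt{a_kb_k}-\sqrt{a_k}\big(\sqrt{a_k}+\sqrt{b_k}\big)=-a_k .
\]
Thus $\binom sk e_k\le1/(k(k+1)\log p)$, and the claim follows by summing over $k$.
\end{proof}

\myparagraph{Analysis of the upper bound} It remains to find the good values of $k$ and to handle any others. If $kM^2\le\eta$, then
\[
\log(1+kM^2)\ge\frac{kM^2}{1+\eta}\ge\frac{k\log(1+M^2)}{1+\eta}.
\]
It follows that $g(k)\le(1+\eta)(1+c/\sqrt{\log p})^2B$. All such $k$ are therefore good for large $p$.

Now suppose that $kM^2>\eta$. The derivative of $\log\log(1+x)$ with respect to $\log x$ equals $(1-e^{-y})/y$, where $y=\log(1+x)$. This is decreasing in $y$ and less than one. So on $x\ge\eta$ it is at most $1-\kappa$, for some $\kappa=\kappa(\eta)>0$. Integrating from $kM^2$ to $sM^2$ gives $L\le(s/k)^{1-\kappa}\log(1+kM^2)$. Write $u=\log(s/k)$ and $\ell=\log(4p/s)>1$. Since $\sqrt{\log(p/k)}\le\sqrt\ell+\sqrt u$, we obtain
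\begin{equation}\label{EqnLargeK}
g(k)\le A_+\,e^{-\kappa u}\left(1+\frac{2\sqrt u+c}{\sqrt\ell}\right)^2
\le A_+\left(1+\frac{C}{\sqrt\ell}\right)^2,
\end{equation}
where $C=\sup_{u\ge0}e^{-\kappa u/2}(2\sqrt u+c)$ depends only on $\epsilon$. There are three cases.
\begin{itemize}
\item If $s/p\to0$, then $\ell\to\infty$, and~\eqref{EqnLargeK} shows that every $k$ is good for large $p$.

\item If $\lim s/p>0$ and $sM^2$ is bounded, then $A_+=o(B)$ by~\eqref{EqnDich}. Again every $k$ is good for large $p$.

\item Suppose that $\lim s/p>0$ and $sM^2\to\infty$. By the first inequality in~\eqref{EqnLargeK}, there is $\delta=\delta(\epsilon)\in(0,1)$ such that all $k\le\delta s$ are good for large $p$. For $k>\delta s$ we have $1+kM^2\ge\delta e^L$. Since $L\to\infty$, the bound~\eqref{EqnCrude} with $t=2L$ gives, for large $p$,
\[
\frac{e_k}{w_k}\le2\left(\frac{2eL}{\delta}\,e^{-L}\right)^{d/2}
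=2e^{-(1-o(1))dL/2}\le2e^{-(1+\epsilon/2)s\ell}.
\]
The last step uses $d\ge(1+\epsilon)A_+$. By~\eqref{EqnVan}, we have $\sum_k\binom sk w_k\le s(s+1)(\log p)e^{s\ell}$. The terms with $k>\delta s$ thus contribute at most $2s(s+1)(\log p)e^{-\epsilon s\ell/2}$. This tends to zero because $s$ is of order $p$.
\end{itemize}
Together with Lemma~\ref{LemGood}, this proves~\eqref{EqnGoal} in every case, and hence Theorem~\ref{ThmSuff}.

\subsection{Proof of Theorem~\ref{ThmNec}}\label{SecNec}

For fixed $M$, define
\[
\Psi(n,p,s)=\inf_\mu\,\sup_\phi\,\Prob[\phi(X,Y)=S],
\]
where $\beta^*$ is drawn from the prior $\mu$ on $\Cl(p,s,M)$, independently of $(X,W)$. Allowing randomized decoders does not change the supremum. Since a decoder may ignore measurements, $\Psi$ is non-decreasing in $n$. We must show that $\Psi(n,p,s)\to0$.

\myparagraph{Removing large coefficients} Our first lemma says that a large unknown coefficient uses up one measurement, even when its position is known.

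\begin{lemma}\label{LemReduce}
If $0\le j<\min\{n,s\}$, then $\Psi(n,p,s)\le\Psi(n-j,p-j,s-j)$.
\end{lemma}

\begin{proof}
Let $j\ge1$, and let $\beta'$ have any prior on $\Cl(p-j,s-j,M)$. For $K\ge M$, let $\xi$ be independent and uniform on $[K,2K]^j$, and set $\beta^*=(\xi,\beta')$. Split $X=[G\;\;\widetilde X]$ accordingly. Let $O\in\R^{n\times(n-j)}$ be a measurable function of $G$ whose columns are orthonormal and orthogonal to those of $G$. Define
\[
X'=O^T\widetilde X,\qquad Y'=X'\beta'+O^TW,\qquad
\zeta=(G^TG)^{-1}G^T(\widetilde X\beta'+W).
\]
Then $Y=OY'+G(\xi+\zeta)$. The data $(X,Y)$ are therefore a function of
\[
(X',Y')\qquad\text{and}\qquad\big(G,\;(I-OO^T)\widetilde X,\;\xi+\zeta\big).
\]

Given $(\beta',X,W)$, the laws of $\xi+\zeta$ and $\xi$ are within total variation distance $\min\{1,\|\zeta\|_1/K\}$. Replacing $\xi+\zeta$ by $\xi$ thus changes the success probability of any decoder by at most $\E\min\{1,\|\zeta\|_1/K\}$. After this replacement, the second group of variables is independent of $(\beta',X',Y')$, by rotation invariance of the Gaussian law. Furthermore, $(\beta',X',Y')$ follows the model~\eqref{EqnModel} with parameters $(n-j,p-j,s-j)$. The decoder has become a randomized decoder for the smaller problem. Let $K\to\infty$, using dominated convergence, and then take the infimum over the prior of $\beta'$.
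\end{proof}

\myparagraph{Information density method} To obtain the term $A$, we use a prior that is spread over a large volume but has small norm. Fix $\eta>0$ (unrelated to the constant of Section~\ref{SecSuff}). Choose $S$ uniformly among the sets of size $s$. Independently, choose $z$ uniformly in the Euclidean ball of radius $\eta M\sqrt s$ centered at the origin of $\R^s$, and set
\begin{equation}\label{EqnPrior}
\beta^*_S=z+M\operatorname{sign}(z),
\end{equation}
with the sign taken coordinatewise. Almost surely $\beta^*\in\Cl$, and
\[
1+\|\beta^*\|^2\le v:=1+(1+\eta)^2sM^2 .
\]

Let $P_U(y\mid X)$ be the density of $Y$ given $X$ and $S=U$. Let $Q$ be the $N(0,vI_n)$ density, and put $\imath=\log[P_S(Y\mid X)/Q(Y)]$. For every decoder and every real $t$, we have the standard bound of Verd\'u--Han type (see~\cite{VH,SC})
\begin{equation}\label{EqnVH}
\Prob[\phi(X,Y)=S]\le\Prob[\imath>t]+e^t\Big/\binom ps .
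\end{equation}
Indeed, given $X$, the probability that $\phi=S$ and $\imath\le t$ is at most $\binom ps^{-1}\sum_U\int_{\{\phi=U\}}e^tQ(y)\,dy$, and the regions $\{\phi=U\}$ are disjoint. The next lemma is proved in Appendix~\ref{AppDensity}.

\begin{lemma}\label{LemDensity}
Suppose that $d=n-s\ge0$. Under the prior~\eqref{EqnPrior},
\[
\imath\le\frac d2\log v+\frac s2\log\frac{ev}{\eta^2nM^2}+R,
\]
where $\E R^2\le C_0(s+d\log v)$ for an absolute constant $C_0$.
\end{lemma}

Passing to a further subsequence, we may assume that the inequality $B\le(1+\epsilon/2)A$ either holds for all $p$ or fails for all $p$.

\myparagraph{The entropy term} Suppose that $B\le(1+\epsilon/2)A$. Then~\eqref{EqnNec} gives $d\le(1-\epsilon/2)A$. By monotonicity in $n$, we may take $d=\lfloor(1-\epsilon/2)A\rfloor$. With $H=s\log(p/s)$, we then have $dL/2\le(1-\epsilon/2)H$.

First let $s/p\to0$, so that $s=o(H)$ and $H\to\infty$. Choose $\eta$ small enough that $\lambda:=(1+\eta)^2(1-\epsilon/2)<1$. Since $\log v\le(1+\eta)^2L$, we have $\frac d2\log v\le\lambda H$. Next, $L\le sM^2$ implies $A\ge(2\log2)/M^2$. As $n\ge d+1\ge A/2$, we get $nM^2\ge1/2$, and hence
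\[
\frac{v}{nM^2}\le2+(1+\eta)^2 .
\]
Lemma~\ref{LemDensity} now gives $\imath\le\lambda H+O(s)+R$, with $\E R^2=O(H)$. Take $t=(1+\lambda)H/2$ in~\eqref{EqnVH}. The first term there vanishes by Chebyshev's inequality, and the second because $\binom ps\ge e^H$.

Now let $\lim s/p>0$, so that $H=O(s)$. Since $B=O(A)$, the dichotomy~\eqref{EqnDich} forces $sM^2\to\infty$. Choose $\eta=10$. Then $\log v\sim L$, so $\frac d2\log v\le H$ for large $p$. Also $v/(\eta^2nM^2)\le1.21+o(1)$, and $\log(1.21\,e)<1.2$. For large $p$, Lemma~\ref{LemDensity} therefore gives $\imath\le H+0.6s+R$, with $\E R^2=O(s)$. On the other hand, by~\eqref{EqnEnt},
\[
\log\binom ps\ge H+0.69s-\log(p+1).
\]
With $t=H+0.65s$, both terms in~\eqref{EqnVH} again vanish.

\myparagraph{Restricted problem} Suppose now that $B>(1+\epsilon/2)A$. We may take $d=\lfloor(1-\epsilon)B\rfloor$. We first show that this case arises only when $s$ is large and $M$ is small.

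Since $L\le s\log(1+M^2)$, we have
\[
1+\frac\epsilon2<\frac BA\le\frac{(\sqrt{\log s}+\sqrt{\log p})^2}{\log(p/s)}.
\]
Hence $s\ge p^{c_1}$ for some $c_1=c_1(\epsilon)>0$. Since also $L\le\log s+\log(1+M^2)$, the inequality $A<B$ implies
\[
(s\log2)\log(1+M^2)\le4(\log p)\big(\log s+\log(1+M^2)\big).
\]
It follows that $M^2=O(s^{-1}\log^2p)$. In particular, $M\to0$.

Set $s'=\lceil s/\log^2p\rceil$ and $n'=d+s'$. By Lemma~\ref{LemReduce} with $j=s-s'$, it suffices to show that $\Psi(n',p-s+s',s')\to0$. This choice of $s'$ ensures that $\log s'\sim\log s$ and $s'M^2=O(1)$. Writing $D=\sqrt{2\log s}+\sqrt{2\log p}$, we thus have $n'\to\infty$ and
\begin{equation}\label{EqnScale}
n'M^2=(1-\epsilon+o(1))D^2 .
\end{equation}
In the reduced problem, which we again denote by $(X,Y,S,W)$, take $S$ uniform and all non-zero coefficients equal to $M$.

\myparagraph{A more likely support} Condition on $S$ and $W$. The variables $\gamma_l=\langle X_l,W\rangle/\|W\|$ are independent $N(0,1)$. They are also independent of the components of the columns orthogonal to $W$. Let $i$ minimize $\gamma_l$ over the $s'$ indices in $S$, and let $j$ maximize it over the $p-s$ indices outside $S$. The maximum of $N$ independent standard Gaussians, divided by $\sqrt{2\log N}$, tends to one in probability. Therefore $\Delta=\gamma_j-\gamma_i$ satisfies $\Delta/D\to1$ in probability. Since $i$ and $j$ depend only on the $\gamma_l$, we also have $\|X_i-X_j\|^2=\Delta^2+2V$ with $V\sim\chi^2_{n'-1}$.

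The log-likelihood ratio of the support $(S\setminus\{i\})\cup\{j\}$ against $S$ is
\[
\Lambda=\tfrac12\|W\|^2-\tfrac12\|W+M(X_i-X_j)\|^2
=M\|W\|\Delta-\tfrac12M^2\Delta^2-M^2V .
\]
By~\eqref{EqnScale}, the law of large numbers and $M\to0$,
\[
\Lambda/D^2\to\sqrt{1-\epsilon}-(1-\epsilon)>0\qquad\text{in probability.}
\]
Let $\pi(U)$ be the posterior probability of $U$. Then $\pi(S)\le\min\{1,e^{-\Lambda}\}$, so $\E\,\pi(S)\to0$. Every decoder consequently satisfies
\[
\Prob[\phi(X,Y)=S]\le\E\max_U\pi(U)
\le\Big(\E\sum_U\pi(U)^2\Big)^{1/2}=\big(\E\,\pi(S)\big)^{1/2}\to0 .
\]
This completes the proof of Theorem~\ref{ThmNec}.

\subsection{Proof of Corollary~\ref{CorMain}}

We have $A_+-A=o(n^*)$. This follows from $A_+\sim A$ if $s/p\to0$, and from~\eqref{EqnDich} otherwise. Hence $n\ge(1+\epsilon)n^*$ implies $n-s\ge(1+\epsilon/2)\max\{A_+,B\}$ for large $p$. Part (a) follows from Theorem~\ref{ThmSuff}.

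For part (b), we may assume that either $s\le p/2$ for all $p$, or $s>p/2$ for all $p$. In the first case, $n\le(1-\epsilon)n^*$ implies~\eqref{EqnNec}. In the second, $n^*\sim s+B$ by~\eqref{EqnDich}, so $n-s\le(1-\epsilon/2)B$ for large $p$. By monotonicity we may assume $n\ge s$. Lemma~\ref{LemReduce} with $j=2s-p$ leads to a problem of dimension $2(p-s)$ and sparsity $p-s$, with the same excess $n-s$. Since $p-s$ is of order $p$, the value of $B$ changes only by a factor $1+o(1)$. Theorem~\ref{ThmNec}, with $\epsilon/4$ in place of $\epsilon$, shows that $\Psi\to0$ for this problem, and hence for the original one.

\section{Conclusion}\label{SecConc}

For the standard Gaussian ensemble, exact sparsity recovery has a sharp threshold at $s+\max\{A,B\}$ measurements. This holds for sublinear and linear sparsity and at every signal strength, and the threshold is attained without knowledge of any parameter.

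Several questions remain. First, when $s$ is proportional to $p$, $s\le p/2$ and $A$ dominates $B$, the excess $n-s$ at the transition is a lower-order term. Our theorems determine it only up to the factor $A_+/A\le3$. Second, both of our decoders take exponential time, and we do not identify the scalings for which the threshold can be reached efficiently. Third, the proofs rely on rotation invariance, so ensembles with correlated or non-Gaussian entries will need further arguments.

\appendix

\section{Proof of Lemma~\ref{LemMoment}}\label{AppMoment}

Put $b^2=\|\beta^*_{S\setminus T}\|^2\ge kM^2$, and write $f(T)=V+G$, where
\[
V=f(S)=\|\Pi_S^\perp W\|^2,\qquad G=\|(\Pi_S-\Pi_T)Y\|^2 .
\]
Given $X$, these variables are independent and $V\sim\chi^2_m$. Since this law does not depend on $X$, they are also independent unconditionally.

Given $X$, the variable $G$ is non-central $\chi^2_k$ with non-centrality $\nu=\|\Pi_T^\perp X_{S\setminus T}\beta^*_{S\setminus T}\|^2$. In turn, $\nu\sim b^2\chi^2_{m+k}$. For $z>0$, set
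\[
J(z)=\Big(1+\frac{b^2z}{1+z}\Big)^{-1}=\frac{1+z}{1+(1+b^2)z}\le1 .
\]
Then
\begin{equation}\label{EqnLaplace}
\E e^{-zG/2}=(1+z)^{-k/2}\,\E\exp\Big\{-\frac{\nu z}{2(1+z)}\Big\}
=(1+z)^{-k/2}J(z)^{(m+k)/2}\le J(z)^{m/2}.
\end{equation}

Let $\lambda=rm/2$. We use the two gamma integrals
\[
(V+G)^{-\lambda}=\frac{1}{2^\lambda\Gamma(\lambda)}\int_0^\infty z^{\lambda-1}e^{-z(V+G)/2}\,dz,
\qquad
\E\big[V^\lambda e^{-zV/2}\big]=\frac{2^\lambda\,\Gamma(\lambda+m/2)}{\Gamma(m/2)\,(1+z)^{\lambda+m/2}} .
\]
With Tonelli's theorem, independence and~\eqref{EqnLaplace}, they give
\[
\E\Big[\Big(\frac V{V+G}\Big)^\lambda\Big]\le\int_0^\infty J(z)^{m/2}\,\omega(z)\,dz,
\qquad
\omega(z)=\frac{\Gamma(\lambda+m/2)}{\Gamma(\lambda)\Gamma(m/2)}\,\frac{z^{\lambda-1}}{(1+z)^{\lambda+m/2}} .
\]
The function $\omega$ is a probability density on $(0,\infty)$. Since $(1+r)m/2=\lambda+m/2$, the substitution $z'=(1+b^2)z$ shows that
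\[
\int_0^\infty J(z)^{(1+r)m/2}\,\omega(z)\,dz
=(1+b^2)^{-\lambda}\int_0^\infty\omega(z')\,dz'=(1+b^2)^{-\lambda}.
\]
By Jensen's inequality, $\int J^{m/2}\omega\le(1+b^2)^{-\lambda/(1+r)}$. The lemma follows since $b^2\ge kM^2$.

\section{Proof of Lemma~\ref{LemDensity}}\label{AppDensity}

The map $z\mapsto z+M\operatorname{sign}(z)$ translates each open orthant into itself. Given $S$, the vector $\beta^*_S$ therefore has a density bounded by $1/\mathcal V$, where $\mathcal V$ is the volume of the ball. By Stirling's formula,
\[
2\log\mathcal V=2\log\frac{(\pi\eta^2M^2s)^{s/2}}{\Gamma(s/2+1)}
=s\log(2\pi e\,\eta^2M^2)+O(\log(2s)).
\]
All implied constants in this appendix are absolute. Bounding the prior density by $1/\mathcal V$ and integrating the Gaussian likelihood over all of $\R^s$, we get
\[
P_S(Y\mid X)\le\mathcal V^{-1}(2\pi)^{-d/2}\det(X_S^TX_S)^{-1/2}e^{-f(S)/2}.
\]
Consequently,
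\begin{equation}\label{EqnDens}
2\imath\le n\log v-s\log(e\eta^2M^2)-\log\det(X_S^TX_S)
+\Big(\frac{\|Y\|^2}{v}-f(S)\Big)+O(\log(2s)).
\end{equation}

By Gram--Schmidt orthogonalization, $\det(X_S^TX_S)$ is a product of independent $\chi^2_{d+i}$ variables, $i=1,\dots,s$. By~\eqref{EqnLogChi}, its logarithm has variance $O(s)$, and mean at least
\[
\sum_{i=1}^s\Big(\log(d+i)-\frac2i\Big)\ge s\log(n/e)-O(\log(2s)).
\]
Here we used $d+i\ge ni/s$ and $s!\ge(s/e)^s$.

Next, condition on $\beta^*$ and put $v_*=1+\|\beta^*\|^2\le v$. Since $f(S)=\|W\|^2-\|\Pi_SW\|^2$,
\[
\frac{\|Y\|^2}v-f(S)\le\|\Pi_SW\|^2+\sum_{i=1}^n\Big(\frac{Y_i^2}{v_*}-W_i^2\Big).
\]
The first term on the right has mean $s$ and variance $2s$. The pairs $(Y_i/\sqrt{v_*},W_i)$ are independent, and each is a pair of jointly Gaussian standard variables with correlation $v_*^{-1/2}$. The sum therefore has mean zero and variance
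\[
4n(1-1/v_*)\le4(s+d)\min\{1,\log v\}\le4(s+d\log v).
\]

Substituting these estimates into~\eqref{EqnDens} gives
\[
2\imath\le n\log v-s\log(e\eta^2M^2)-s\log(n/e)+s+2R .
\]
The remainder $2R$ is the sum of three centered variables and a term of order $\log(2s)$, so $\E R^2=O(s+d\log v)$. Writing $n\log v=d\log v+s\log v$ yields the claim.

\section{Bounds on binomial coefficients}

For $1\le k\le N$, we use the standard inequalities
\begin{equation}\label{EqnBin}
(N/k)^k\le\binom Nk\le(eN/k)^k .
\end{equation}
Vandermonde's identity, and the bound $p+j\le(p/s)(s+j)$ for $1\le j\le s\le p$, give
\begin{equation}\label{EqnVan}
\sum_{k=0}^s\binom sk\binom pk=\binom{p+s}{s}\le\Big(\frac ps\Big)^s\binom{2s}s\le\Big(\frac{4p}s\Big)^s .
\end{equation}
Finally, let $\alpha=s/p\le1/2$. The mode of the $\mathrm{Bin}(p,\alpha)$ law is $s$, so $\binom ps\alpha^s(1-\alpha)^{p-s}\ge1/(p+1)$. By concavity, $-(1-\alpha)\log(1-\alpha)\ge\alpha\log2$ on $[0,1/2]$. Hence
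\begin{equation}\label{EqnEnt}
\log\binom ps\ge s\log(p/s)+s\log2-\log(p+1).
\end{equation}

\section{Tail bounds for chi-square and Beta variables}

For all $t>0$, Chernoff's method gives
\begin{equation}\label{EqnChi}
\Prob[\chi^2_m\ge tm]\le\big(2e^{-t/2}\big)^{m/2},\qquad
\Prob[\chi^2_m\le tm]\le(et)^{m/2}.
\end{equation}
The digamma function $\psi$ satisfies $\psi(x)\ge\log x-1/x$, and $\psi'$ is decreasing. Therefore
\begin{equation}\label{EqnLogChi}
\E\log\chi^2_m=\log2+\psi(m/2)\ge\log m-\frac2m,\qquad
\operatorname{var}(\log\chi^2_m)=\psi'(m/2)\le\frac{\pi^2}2 .
\end{equation}
Lastly, for integers $m,k\ge1$, $\theta\in(0,1)$ and $x\in[0,1]$,
\begin{equation}\label{EqnBeta}
F_{m,k}(x)\le(1-\theta)^{-k}x^{\theta m/2}.
\end{equation}
To see this, represent a $\mathrm{Beta}(m/2,k/2)$ variable as $\chi^2_m/(\chi^2_m+\chi^2_k)$. Adding another independent $\chi^2_k$ to the denominator produces a smaller variable $Z\sim\mathrm{Beta}(m/2,k)$. By Markov's inequality,
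\[
F_{m,k}(x)\le x^{\theta m/2}\,\E Z^{-\theta m/2}
=x^{\theta m/2}\prod_{j=0}^{k-1}\frac{m/2+j}{(1-\theta)m/2+j},
\]
and each factor in the product is at most $1/(1-\theta)$.

\end{document}
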